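# Resonant pairs and the growth of the critical disorder in long-range anisotropic spin-1/2 chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study analytically the random-field spin-1/2 chain with anisotropic couplings $r^{-\gamma}$, $0<\gamma<1$, and a Dzyaloshinskii–Moriya (DM) interaction. Exact diagonalization has placed its many-body localization (MBL) transition at a disorder strength $h$ of a few units. We first consider the eigenstates in the middle third of the spectrum. For $\gamma<1/2$ we prove that they still lack a fixed fraction of their polarization when $h$ is a large multiple of $N^{1-\gamma}$, where $N$ is the chain length. We then determine exactly, to leading order in $N^{1-\gamma}/h$, the decay of the local magnetization on the time scale $N^\gamma$. For $1/2\le\gamma<1$ the corresponding lower bounds hold for $h\ge N^{\gamma+\varepsilon}$. Finally, we show that the entanglement and diagonal entropies reach at least the order $N^{2-\gamma}/h$. No assumption on level statistics is used.

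**Keywords:** Many-body localization · Long-range spin chain · Resonant pairs · Anisotropy · Dzyaloshinskii–Moriya interaction

## 1 Introduction

Strong disorder can prevent an interacting quantum system from thermalizing. Deep in the MBL phase, each spin is almost fully polarized in a typical eigenstate, uniformly in the system size. For short-range chains this has been proved under an assumption on level spacings [1–3], and without it for chains with heavy-tailed weak links [3]. Unconditional bounds on slow relaxation are also available [4]. These results concern interactions that decay rapidly with distance.

For power-law interactions, the standard tool is the counting of resonant pairs, which goes back to Anderson [5] and Levitov [6]. Burin developed it for interacting spins and predicted that XY chains with exponent below $3/2$ delocalize [7]. For a related chain with $\gamma\le1$, Maksymov and Burin argued that the critical disorder grows as $N^{4/3-\gamma}\ln N$ [8]; see also the numerical study [9]. Resonance counting and independent-pair models are also used to describe experiments [10,11]. These arguments are not rigorous. A resonant pair is coupled to the other spins far more strongly than its two members are coupled to each other, and the effect of those couplings is not controlled.

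Recently, Hu et al. [12] reported MBL transitions in three anisotropic chains with $N\le12$. For their long-range chain at $\gamma=1/2$, successive sizes gave $h_c\approx1.7,\ 2.5,\ 4.8$, and larger values with a DM term. How this drift continues was not determined.

Here we prove that resonant pairs in this chain evolve as if isolated. This gives, to our knowledge, the first rigorous loss of polarization in typical eigenstates at the scale $h\sim N^{1-\gamma}$, together with an exact relaxation law. We dress local operators by perturbation theory, as in [4], but sum all orders. The denominators are broadened increasingly with the order, an idea related to the degree-dependent cutoff of Gubinelli and Perkowski [13]. The use of a noninteger moment recalls [14].

## 2 Model

We consider the third model of [12] with open boundaries, $H=H_0+V$, where

$$H_0=\sum_{i=1}^{N-1}S_i^zS_{i+1}^z+\sum_{i=1}^Nh_iS_i^z,$$

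$$V=\sum_{j>i+1}\frac{(1+\gamma)S_i^xS_j^x+(1-\gamma)S_i^yS_j^y}{(j-i)^\gamma}+D\sum_{i=1}^{N-1}(S_i^xS_{i+1}^y-S_i^yS_{i+1}^x).$$

The $h_i$ are independent and uniform on $[-h,h]$, and $\mathsf E$ denotes the disorder average. The parameters $\gamma\in(0,1)$ and $D\in\mathbb R$ are fixed.

Put $Z=2S^z$, $\sigma^\pm=S^x\pm iS^y$ and $J_{xy}=|x-y|^{-\gamma}$. Then $V=\sum_{x<y}V_{xy}$, where $V_{xy}$ is a combination of the four operators $\sigma_x^\pm\sigma_y^\pm$ with coefficients $O(J_{xy})$. For $|x-y|\ge2$,

$$V_{xy}=\tfrac12J_{xy}\left(\sigma_x^+\sigma_y^-+\gamma\,\sigma_x^+\sigma_y^++\text{h.c.}\right).\tag{1}$$

We write $\tau=2^{-N}\mathrm{Tr}$, $\|O\|^2=\tau(O^\dagger O)$ and $O(t)=e^{iHt}Oe^{-iHt}$. The coupling at distance $N$ and the expected number of resonant partners of a spin are of the orders

$$\eta=N^{-\gamma},\qquad g=N^{1-\gamma}/h .$$

Unless stated otherwise, limits are taken along any sequence $(N,h)$ with

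$$N\to\infty,\qquad g\to0,\qquad h\ge N^{\gamma+\varepsilon}\ \text{ for some fixed }\varepsilon>0.\tag{2}$$

For $\gamma<1/2$ the last condition follows from the second, with $\varepsilon=1-2\gamma$. In that case $g$ may tend to zero arbitrarily slowly.

## 3 Results and Discussion

We begin with the eigenstates. Choose an eigenbasis $\psi_n$ ordered by energy, and let $P$ project on the middle third of the levels. The polarization is measured by

$$q_j=\frac1{\mathrm{Tr}P}\sum_{n:\,P\psi_n=\psi_n}\langle\psi_n|Z_j|\psi_n\rangle^2,\qquad q=\frac1N\sum_j\mathsf E[q_j].$$

**Theorem 1.** *Under (2),*

$$\liminf\frac{1-q}{g}\ \ge\ \kappa:=\frac{\pi(1+\gamma)}{2(1-\gamma)(2-\gamma)}.$$

We define the critical disorder at tolerance $\delta$ by $h_c(N,\delta)=\sup\{h:q\le1-\delta\}$. In a strong-disorder MBL phase of the kind constructed in [1–3], it is bounded in $N$ for every $\delta>0$.

**Corollary.** *Let $\gamma<1/2$. For every sufficiently small $\delta>0$ and all sufficiently large $N$,*

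$$h_c(N,\delta)\ge\frac{\kappa}{2\delta}\,N^{1-\gamma}.$$

Indeed, otherwise there are $\delta_n\to0$ and $N_n\to\infty$ with $1-q<\delta_n$ at $g=2\delta_n/\kappa$, which contradicts Theorem 1.

Next we consider the local magnetization,

$$M_j(t)=\tau(Z_j(t)Z_j),\qquad M(t)=\frac1N\sum_j\mathsf E[M_j(t)].$$

This is the magnetization relative to its initial value, averaged over all $S^z$ product states. With $\mathcal J_0$ the Bessel function, define

$$\Phi(s)=\frac\pi4\sum_{c\in\{1,\gamma\}}\int_0^1\!\!\int_0^1\frac{c}{|x-y|^\gamma}\left(\int_0^{c|s|\,|x-y|^{-\gamma}}\mathcal J_0(z)\,dz\right)dx\,dy .$$

The inner integral is bounded and tends to 1 as $s\to\infty$, so $\Phi(s)\to\kappa$.

**Theorem 2.** *Assume (2) and fix $s$. If $\gamma<1/2$, then*

$$1-M(sN^\gamma)=\frac{N^{1-\gamma}}{h}\,\big(\Phi(s)+o(1)\big).$$

*If $1/2\le\gamma<1$, this holds with "$\ge$" in place of "$=$".*

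**Theorem 3.** *Assume (2), and start from a uniformly random $S^z$ product state. For large $N$, the mean half-chain entanglement entropy at $t=N^\gamma/2$ is at least $cN^{2-\gamma}/h$, with $c>0$ an absolute constant. The same holds for the diagonal entropy in the $S^z$ basis.*

All three theorems rest on one estimate. Fix $\theta\in(0,1)$. Let $Q=\{j\}$, or $Q=\{j,m\}$ with $|j-m|\ge\theta N\ge4$. Put $V_Q=0$ or $V_Q=V_{jm}$, respectively, and $H_Q=H_0+V_Q$. Let $\mathcal A_Q$ be the algebra generated by the operators on $Q$ and the $Z_x$ with $x$ adjacent to $Q$. It is invariant under the evolution $O^Q(t)=e^{iH_Qt}Oe^{-iH_Qt}$.

**Proposition.** *Let $1<p<2$ and $p\gamma<1$. Put $g'=N^{\gamma+4(p-1)}/h$, and suppose $\lambda:=g+g'\le1$. The fields on $Q$ may have any joint law, independent of the other fields, whose marginal densities are at most $1/h$. Then for nonrandom $O\in\mathcal A_Q$,*

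$$\big(\mathsf E\|O(t)-O^Q(t)\|^p\big)^{1/p}\le C\lambda^{1/p}(1+\eta|t|)\,\|O\|.$$

Here and below, $C$ may depend on $\gamma,D,p$, and on $\theta$ when $|Q|=2$.

**Proof.** *Step 1: words.* A word $w$ is a tensor product of letters $1,Z,\sigma^+,\sigma^-$. A site carrying $\sigma^\pm$ is *flipped* and has charge $e_x(w)=\pm1$; other sites have charge zero. Distinct words are orthogonal and have norm at most 1, so

$$\Big\|\sum_wc_ww\Big\|^p\le\sum_w|c_w|^p.\tag{3}$$

Commutation with $\sigma_x^a\sigma_y^b$ changes the charges at $x,y$ by $a,b$. Up to bounded coefficients and exchange of the two sites, its nonzero actions are

$$(Z,1)\to(\sigma,\sigma),\quad(\sigma,1)\to(Z,\sigma),\quad(\sigma,Z)\to(1,\sigma),\quad(\sigma,\sigma)\to(Z,1),\,(1,Z).$$

Thus it removes at most one site from the support, and that site was flipped. We call such a site *erased*.

Let $L_0=[H_0,\cdot\,]$, and let $\partial w$ be the set of unflipped neighbors of flipped sites. Multiplying $w$ by the projection on a spin configuration of $\partial w$ gives an eigenoperator of $L_0$. Hence $(L_0-z)^{-1}w$ is a sum of $4^{|\partial w|}$ terms

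$$\frac{\pm2^{-|\partial w|}\,w'}{\sum_xe_x(w)h_x+\nu-z}.\tag{4}$$

Here $\nu$ is a nonrandom Ising shift, and $w'$ differs from $w$ only by exchanges $1\leftrightarrow Z$ on $\partial w$.

*Step 2: the expansion.* The algebra $\mathcal A_Q$ has a nonrandom orthogonal basis of at most 256 elements. Each is a word on $Q$ times a projection on a configuration of the neighbors. Let $O$ be one of them. Then $L_0O=\omega O$, and $O$ is a combination of at most 16 words with equal charges.

Put $\eta_k=\Lambda^k\eta$ and $R_k=(L_0-\omega+i\eta_k)^{-1}$, with $\Lambda>1$ chosen below. A *history* of length $k$ starts from a word $w_0$ of $O$. At step $i$ it selects a term of $[V_{xy},w_{i-1}]$ for an allowed bond $xy$, and then a term (4) of $-R_i$. The resulting word is $w_i$.

To define the allowed bonds, let $U_i$ consist of $Q$, the ends of the first $i$ bonds, and all their neighbors. It contains the support of $w_i$. Each site receives an *anchor* when it first enters this set, and all sites of $U_0$ have the anchor $Q$. Two kinds of step are allowed.

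- A *free* step uses a bond with one end $y_i\notin U_{i-1}$. We call $y_i$ *created*; it is its own anchor.
- An *internal* step uses a bond other than $jm$ whose ends lie in $U_{i-1}$ and have the same anchor. A history may contain at most one internal step.

Newly added neighbors inherit the anchor of an adjacent end of the bond. Every site of $U_i$ is therefore within distance $i+1$ of its anchor. Bonds that are not allowed are *terminal*. Free steps enlarge $U_i$, so there are finitely many histories.

Let $G_k$ be the sum of all histories of length $k$, with $G_0=O$. Let $T_k$ be the part of $[V,G_k]$ produced, history by history, by terminal bonds. Then

$$(L_0-\omega+i\eta_{k+1})G_{k+1}=T_k-[V,G_k],\qquad T_0=[V_Q,O].$$

Summing over $k$ gives

$$[H,O+G]=[H_Q,O]+\omega G+Y,\qquad G=\sum_{k\ge1}G_k,\quad Y=\sum_{k\ge1}(T_k-i\eta_kG_k).\tag{5}$$

A history contributes $A\rho\,w_k$. The factor $A$ is nonrandom, and $|A|$ is at most $C^k$ times the product of $J$ over the bonds. The random factor is

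$$\rho=\prod_{i=1}^k(\Omega_i+i\eta_i)^{-1},\qquad\Omega_0=0,\qquad\Omega_i-\Omega_{i-1}=\pm h_x\pm h_y+\text{const},$$

where $xy$ is the $i$th bond.

*Step 3: averaging the denominators.* Put

$$\mu=\eta^{1-p}/h,\qquad B_k=C^{k^2}\Lambda^{-(p-1)k(k-1)/2}.$$

The constant $C$ in $B_k$ may increase from line to line but does not depend on $\Lambda$. We claim that

$$\mathsf E|\rho|^p\le B_k\mu^k.\tag{6}$$

If all steps are free and $x\notin Q$ is flipped in $w_k$, we also claim that

$$N^{p-1}\,\mathsf E|\mathsf E_x\rho|^p\le g^{p-1}B_k\mu^k,\tag{7}$$

where $\mathsf E_x$ averages over $h_x$ alone.

First, the bonds form a forest with at most one site of $Q$ in each tree. Free steps attach new leaves, so they form a forest rooted at noncreated sites. An internal step has an end $z$ that is neither created nor in $Q$, so $z$ is a root. Suppose the other end belonged to the tree of $z$. It would then have been created after $z$ received its anchor, and the two anchors would differ. The step therefore joins two distinct trees, one of which avoids $Q$.

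Root each tree at its site of $Q$ if it has one, and arbitrarily otherwise. At fixed root fields, the map from the $k$ remaining fields to $(\Omega_1,\dots,\Omega_k)$ has determinant $\pm1$. The functions $\varphi_i(u)=|u+i\eta_i|^{-1}$ satisfy $\int\varphi_i^p=C\eta_i^{1-p}$. This proves (6).

Since $N^{p-1}h^{-p}=g^{p-1}\mu$, inequality (7) follows from

$$\mathsf E|\mathsf E_x\rho|^p\le C^kh^{-p}\prod_{i<k}(\eta_i^{1-p}/h).\tag{8}$$

Let $v_i=e_x(w_i)=\partial\Omega_i/\partial h_x$, so that $v_k=\pm1$. There are two cases.

Suppose $v_a\ne0$ for some $a<k$. Choose the roots different from $x$. The same change of variables bounds the left side of (8) by

$$(2h)^{-p-k+1}\int_{\mathbb R^{k-1}}\Big(\int_{\mathbb R}\varphi_k(u)\prod_{i<k}\varphi_i(\Omega_i+v_iu)\,du\Big)^pd\Omega .$$

By Minkowski's inequality in the variables other than $\Omega_a$, the integral is at most $\|\varphi_a*\varphi_k\|_{L^p}^p\prod_{i\ne a,k}\|\varphi_i\|_{L^p}^p$. Young's inequality with $2/r=1+1/p$ gives

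$$\|\varphi_a*\varphi_k\|_{L^p}^p\le\|\varphi_a\|_{L^r}^p\|\varphi_k\|_{L^r}^p=C(\eta_a\eta_k)^{(1-p)/2}\le C\eta_a^{1-p},$$

and (8) follows.

Otherwise only the last bond, say $xz$, touches $x$. Put $\xi=\Omega_k-v_kh_x=\Omega_{k-1}\pm h_z+\text{const}$. Direct integration gives

$$|\mathsf E_x(\Omega_k+i\eta_k)^{-1}|\le\frac1{2h}\left(\pi+\left|\ln\Big|\frac{\xi+h}{\xi-h}\Big|\right|\right).$$

Use the forest of the first $k-1$ bonds, regarding $z$ as a root if it is isolated. At fixed $\Omega_1,\dots,\Omega_{k-1}$, the variable $\xi$ equals $\pm$ a root field plus a constant. That field has density at most $1/h$, and $\ln|(u+1)/(u-1)|$ belongs to $L^p(\mathbb R)$. The bracket therefore has a bounded $p$th moment, and integration over $\Omega_1,\dots,\Omega_{k-1}$ gives (8).

*Step 4: summing the histories.* The *shape* of a history records all its choices except the positions of the created sites. Bond ends are recorded by their offsets from $j$, $m$ or a created anchor. For a term of $T_k$, the shape includes the terminal commutator. Since $|\partial w_i|\le4i+4$, there are at most $C^{k^2}$ shapes.

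A resolvent removes a site from the support only if an adjacent site is flipped, and that site remains. Consequently:

$(*)$ Every created site lies within distance $k$ of the final support or of an erased site.

The final support has at most $5k+6$ sites. Only the internal step and the terminal commutator can erase.

Call a history *regular* if all steps are free and the created sites are more than $2k+2$ away from each other and from $Q$. For each shape we sum over the created sites in reverse order, using

$$\sum_yJ_{xy}^p\le CN^{1-p\gamma},\qquad N^{1-p\gamma}\mu=g.$$

Consider first the irregular histories, in either $G_k$ or $T_k$. Either there are only $k-1$ created sites, or one of them has at most $Ck^2$ positions given the earlier ones. Bound $J$ by 1 on the exceptional and terminal bonds. The sum of $|A|^p$ is then at most $C^{k^2}N^{(k-1)(1-p\gamma)}$. By $(*)$, at most $C^{k^2}N^2$ terms give the same word. By (3), Hölder's inequality and (6), the $p$th moment of the norm of this part is at most

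$$B_kg^{k-1}\mu N^{2(p-1)}\le B_kg^{k-1}g'\eta^p.\tag{9}$$

In the regular part of $G_k$, nothing is erased, so at most $C^{k^2}$ terms give the same word. Its $p$th moment is at most

$$B_kg^k.\tag{10}$$

In the regular part of $T_k$, include the terminal coefficient in $A$. The terminal bond is $jm$ or joins different anchors. In the second case, apply the Cauchy–Schwarz inequality when summing over the later of the two anchors. In the first, use $J_{jm}\le C\eta$. Both cases give

$$\sum|A|^p\le C^{k^2}N^{(k-1)(1-p\gamma)}\,\Sigma,\qquad\Sigma:=\sum_{r=1}^Nr^{-2p\gamma}\le C(N^{1-2p\gamma}+\ln N).$$

Here many terms can give the same word. Suppose the terminal commutator erases a site $x$ within distance $k$ of a created site $y_a$. By regularity, $a$ is unique and $x\notin Q$. Group together all such terms with the same shape, index $a$, final word and positions of the other created sites. Every remaining term forms a group by itself. By $(*)$, at most $C^{k^2}$ groups give the same word.

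A group of the first kind is a sum $\sum_y\xi_y$ over at most $N$ positions $y$ of $y_a$. Let $\mathcal F$ be generated by the fields within distance $k+1$ of the other anchors. Besides these, $\xi_y$ depends only on the fields in $[y-k-1,y+k+1]$, which by regularity are different fields. Given $\mathcal F$, the $\xi_y$ in a fixed residue class modulo $2k+3$ are therefore independent.

The von Bahr–Esseen inequality [15] states that $\mathsf E|\sum X_i|^p\le2\sum\mathsf E|X_i|^p$ for independent centered real variables and $1\le p\le2$. Apply it to the real and imaginary parts of $\xi_y-\mathsf E[\xi_y|\mathcal F]$ in each class. Apply the Hölder and Jensen inequalities to the conditional means. With $x$ the site erased in $\xi_y$, we get

$$\mathsf E\Big|\sum_y\xi_y\Big|^p\le Ck\sum_y\mathsf E|\xi_y|^p+CN^{p-1}\sum_y\mathsf E|\mathsf E_x\xi_y|^p.\tag{11}$$

By (6) and (7), the $p$th moment of the regular part of $T_k$ is at most

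$$B_kg^{k-1}\mu\Sigma\le B_kg^{k-1}\lambda\eta^p.\tag{12}$$

*Step 5: conclusion.* Equations (9), (10) and (12) give

$$\mathsf E\|G_k\|^p+\eta^{-p}\,\mathsf E\|T_k\|^p\le B_k\lambda^k.\tag{13}$$

Fix $\Lambda$ so large that $\sum_k\Lambda^kB_k^{1/p}<\infty$. Minkowski's inequality yields $\mathsf E\|G\|^p\le C\lambda$ and $\mathsf E\|Y\|^p\le C\lambda\eta^p$.

Extend $O\mapsto G$ and $O\mapsto Y$ linearly to $\mathcal A_Q$. The norms of these maps obey the same bounds, because the dimension is bounded. With $L=[H,\cdot\,]$ and $L_Q=[H_Q,\cdot\,]$, equation (5) becomes

$$L(1+G)-(1+G)L_Q=Y-G\circ[V_Q,\cdot\,].$$

Both evolutions preserve $\|\cdot\|$, and the map $[V_Q,\cdot\,]$ has norm at most $C\eta$. Duhamel's formula gives

$$\|O(t)-O^Q(t)\|\le\big(2\|G\|+|t|\,\|Y\|+C\eta|t|\,\|G\|\big)\|O\|.\tag{14}$$

This proves the Proposition. ∎

Under (2), choose $p\in(1,2)$ with $p\gamma<1$ and $4(p-1)<\varepsilon$, so that $\lambda\to0$. If $\gamma<1/2$, take $\varepsilon=1-2\gamma$ and also require $2p\gamma<1$. Then $g'=o(g)$.

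**Proof of Theorem 2.** Let $t=s/\eta$, and fix $\theta$ and $K\ge1$. A *resonance* of site $j$ is an event

$$\alpha=\{|h_j+bh_m+\nu|\le K\eta\},\qquad|m-j|\ge\theta N,\quad b=\pm1,\quad\nu\in\{0,\pm\tfrac12,\dots,\pm2\}.$$

Let $n_j$ be the number that occur. Each has probability at most $K\eta/h$. For large $N$, two distinct resonances occur together with probability at most $C(K\eta/h)^2$, and those with equal $m,b$ are disjoint. So for any random variable $0\le X\le2$,

$$\Big|\mathsf E[X;\,n_j\ge1]-\sum_\alpha\mathsf E[X;\,\alpha]\Big|\le2\,\mathsf E[n_j(n_j-1)]\le CK^2g^2.\tag{15}$$

Conditioned on $\alpha$, the fields satisfy the hypothesis of the Proposition with $Q=\{j,m\}$. The probabilities of the resonances sum to $O(Kg)$. In the sum in (15) with $X=1-M_j(t)$, we may thus replace $M_j$ by $M_j^Q=\tau(Z_j^Q(t)Z_j)$ at a total cost $o(g)$.

By (1), $H_Q$ splits into two-level systems with detunings $h_j+bh_m+\nu$ and off-diagonal elements $\Delta_b/2$, where $\Delta_-=J_{jm}$ and $\Delta_+=\gamma J_{jm}$. Let $f_{b\nu}$ be the fraction of neighbor configurations with Ising shift $\nu$, so that $\sum_\nu f_{b\nu}=1$. The Rabi formula gives

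$$1-M_j^Q(t)=\sum_{b,\nu}\frac{f_{b\nu}}2F(\Delta_b,\,h_j+bh_m+\nu,\,t),\qquad F(\Delta,u,t)=\Delta^2\,\frac{1-\cos(t\sqrt{u^2+\Delta^2})}{u^2+\Delta^2}.$$

Given $\alpha$, the terms with other values of $(b,\nu)$ have mean $O(\eta^2+\eta/h)=o(1)$. The detuning of the remaining term has density $(1+O(1/h))/2h$ on the resonance window. Rescaling by $\eta$ and passing from Riemann sums to integrals, we obtain

$$\frac1{Ng}\sum_j\mathsf E[1-M_j(t);\,n_j\ge1]\to\Phi_{\theta,K}(s):=\frac14\sum_{c\in\{1,\gamma\}}\iint_{|x-y|\ge\theta}\int_{-K}^KF\Big(\frac c{|x-y|^\gamma},u,s\Big)du\,dx\,dy,$$

with $x,y\in[0,1]$. The formula $\mathcal J_0(z)=\frac2\pi\int_0^\infty\sin(z\cosh v)\,dv$, valid for $z>0$, implies

$$\int_{\mathbb R}F(\Delta,u,s)\,du=\pi\Delta\int_0^{\Delta|s|}\mathcal J_0(z)\,dz.$$

Hence $\Phi_{\theta,K}\uparrow\Phi$ as $\theta\downarrow0$ and $K\uparrow\infty$. Since $1-M_j\ge0$, the lower bound follows.

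For $\gamma<1/2$ it remains to bound the contribution of $n_j=0$. Take $Q=\{j\}$ and run the expansion for the single word $O=Z_j$, for which $\omega=0$. We have

$$1-M_j(t)=\tfrac12\|Z_j(t)-Z_j\|^2\le\|Z_j(t)-Z_j\|^p\le(2\|G\|+|t|\,\|Y\|)^p.$$

By (13), the orders $k\ge2$ contribute $O(g^2)$ to the mean. By (9), the irregular terms of order 1 contribute $O(g')=o(g)$.

A regular history of order 1 has a single bond $jm$. On $\{n_j=0\}$, whenever $|m-j|\ge\theta N$, we may replace $\rho$ by $\rho\,\mathbf 1_{|\Omega_1|>K\eta}$. This improves (6) by a factor $K^{1-p}$ and changes $\mathsf E_m\rho$ by at most $K/h$. For $|m-j|<\theta N$, the sums of $J^p$ and $J^{2p}$ gain a factor $C\theta^{1-2p\gamma}$. Repeating (10)–(12) with these bounds gives

$$\mathsf E[1-M_j(t);\,n_j=0]\le C_s\,g\,(K^{1-p}+\theta^{1-2p\gamma})+C_sK^pg^p+o(g).$$

Here $C_s$ does not depend on $\theta$ or $K$. Divide by $g$, take the limit (2), and then let $\theta\to0$ and $K\to\infty$. ∎

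**Proof of Theorem 1.** Let $\bar Z$ and $\bar Z^Q$ be the averages of $Z_j(t)$ and $Z_j^Q(t)$ over $0\le t\le s/\eta$. Time averaging preserves diagonal matrix elements in the eigenbasis, so $q_j\le\tau(P\bar Z^2)/\tau(P)$.

Condition on a resonance with $Q=\{j,m\}$. By the Proposition, $\bar Z$ may be replaced by $\bar Z^Q\in\mathcal A_Q$ with mean error $o(1)$.

To remove $P$, put $H'=\sum_{i\notin U_0}h_iS_i^z$ and $W=h\sqrt{N/12}$. Condition (2) implies $h/\sqrt N\to\infty$, so $\|H-H'\|\le C(h+N)=o(W)$. By the central limit theorem, the spectral distribution of $H'/W$ tends in probability to the standard normal law. For Hermitian matrices and Lipschitz $f$, one has $\|f(A)-f(B)\|\le\mathrm{Lip}(f)\|A-B\|$. The spectral distribution of $H/W$ therefore has the same limit.

Let $z$ be the $2/3$ quantile of the normal law and $P'=\mathbf 1_{|H'|\le zW}$. Approximating the indicator by Lipschitz functions shows that $\|P-P'\|\to0$ in probability, uniformly in the resonance. Since $P'$ and $\bar Z^Q$ act on disjoint sites, the trace of their product factorizes. Hence

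$$\mathsf E[1-q_j\mid\alpha]\ge\mathsf E\big[1-\|\bar Z^Q\|^2\mid\alpha\big]-o(1).$$

The quantity $1-\|\bar Z^Q\|^2$ is the average of $1-M_j^Q(t_1-t_2)$ over $t_1,t_2\in[0,s/\eta]$. Apply (15) to $X=1-q_j$. The preceding calculation and Fatou's lemma give

$$\liminf\frac{1-q}g\ge\frac1{s^2}\int_0^s\!\!\int_0^s\Phi_{\theta,K}(s_1-s_2)\,ds_1ds_2.$$

Let $\theta\to0$ and $K\to\infty$, and then $s\to\infty$. The right side tends to $\kappa$. ∎

**Proof of Theorem 3.** Take $1<j\le N/4$ and $3N/4\le m<N$, so that $\eta\le J_{jm}\le2\eta$. Consider the event that $|h_j-h_m|\le\eta$, the two initial spins are opposite, and their Ising shift vanishes. Its probability is at least a constant times $\eta/h$.

On this event the pair stays pure under $H_Q$. At $t=1/(2\eta)$ its exchange probability lies in $[1/(4\pi^2),1/4]$. Its conditional entropy $S(j|m)=S(jm)-S(m)$ is therefore at most $-2c_0$, for an absolute $c_0>0$.

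The mean of $|\langle\psi|O|\psi\rangle|$ over $S^z$ product states $\psi$ is at most $\|O\|$. Apply the Proposition to the 16 words on $Q$. By continuity of the entropy, the true state has $S(j|m)\le-c_0$ with conditional probability tending to 1.

Let $I$ be the set of sites $j$ that have such a partner $m_j$. Two resonances of the same site occur with total probability $O(g^2)$, so the mean of $|I|$ is at least a constant times $Ng$. With $R$ the right half of the chain, strong subadditivity [16] gives

$$S(R)\ge-S(I|R)\ge-\sum_{j\in I}S(j|R)\ge-\sum_{j\in I}S(j|m_j)\ge c_0|I|.$$

The diagonal entropy of the chain is at least that of $R$, which is at least $S(R)$. ∎

We close by comparing with the earlier results. The lower bound on $h_c$ increases with $N$, and its exponent decreases with $\gamma$. Both trends agree with the data of [12]. At the value $\gamma=1/2$ used there, Theorem 1 reads

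$$1-q\ge(\pi-o(1))\,\sqrt N/h\qquad(h\ge N^{1/2+\varepsilon}).$$

Neither $\kappa$ nor $\Phi$ depends on $D$. For $\gamma<1/2$, a fixed DM interaction thus has no effect on the leading relaxation at times of order $N^\gamma$, although it shifts the crossings in short chains. Theorem 2 also shows that, in the regime (2), any further delocalization of the kind predicted in [8] can only occur at longer times.

## 4 Summary

In this paper, we proved that resonant pairs in the long-range anisotropic chain evolve as isolated two-level systems at strong disorder, with all orders of the interaction controlled. For $0<\gamma<1/2$ and any fixed DM coupling, the disorder needed to polarize the mid-spectrum eigenstates grows at least as $N^{1-\gamma}$. In the same range, the local magnetization obeys an exact scaling law with the explicit function $\Phi$. We also bounded from below the entanglement and diagonal entropies generated by the pairs.

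The results have definite limits. They establish a partial loss of polarization, not thermalization, and the larger exponent $4/3-\gamma$ proposed in [8] remains unproved. For $\gamma\ge1/2$ the condition $h\ge N^{\gamma+\varepsilon}$ keeps the proved loss polynomially small. The two short-range models of [12] are not treated here.
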